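# Decoherence and Gaussian speckle for the random Schrödinger equation with long-range correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomez proved that, in a slowly decorrelating Gaussian potential, the rescaled Wigner transform of a mixture of states converges to a fractional diffusion of order $\theta\in(0,1)$. We prove this for a single wave function, for all $\theta\in(0,2)$, with a rate. We then determine the statistics of the wave itself. They change at the propagation exponent $s=2/(2+\theta)$, where the Wigner limit does not change. Below this exponent only the phase is randomized. Above it, a single realization of the medium produces circular Gaussian speckle.

## 1. Introduction

### 1.1 The model

Following [G2], consider on $\mathbb R^d$, $d\ge1$,
$$i\partial_t\phi+\tfrac12\Delta\phi-\epsilon^{(1-\gamma)/2}V(t/\epsilon^\gamma,x)\phi=0,$$
where $V$ is a centered stationary Gaussian field with
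$$\mathbb E V(t,x)V(0,0)=\frac1{(2\pi)^d}\int e^{ip\cdot x}e^{-\nu|p|^{2\beta}|t|}\frac{a(p)}{|p|^{d+2(\alpha-1)}}dp .$$
The function $a\ge0$ is even, continuous and rapidly decreasing, with $a(0)>0$. We assume
$$\nu,\beta>0,\qquad\gamma\ge0,\qquad\alpha<1,\qquad\theta:=2(\alpha+\beta-1)\in(0,2).$$

Fix $s\in(0,1]$. Put $s_c=(1-s)/\theta$ and $u(t,y)=\phi(\epsilon^{-s}t,\epsilon^{-s_c}y)$. Then
$$i\partial_tu=-\tfrac h2\Delta u+Uu,\qquad \mathbb EU(t,y)U(0,0)=\int e^{ip\cdot y}\,\frac{g(p)}2e^{-g(p)|t|}\,n_\epsilon(dp),\tag{1}$$
where
$$h=\epsilon^{2s_c-s},\quad g(p)=\Lambda|p|^{2\beta},\quad\Lambda=\nu\epsilon^{2\beta s_c-s-\gamma},\quad n_\epsilon(dp)=\frac{2a(\epsilon^{s_c}p)\,dp}{(2\pi)^d\nu|p|^{d+\theta}}.$$

Our standing assumption is
$$s+\gamma>2\beta s_c,\qquad\gamma+2(1-\beta)s_c>0.\tag{H}$$
Equivalently, $\Lambda^{-1/2}+h/\Lambda=O(\epsilon^c)$ for some $c>0$. The first inequality is the condition $s>1/(2\kappa_\gamma)$ of [G2]. The second is automatic when $\beta<1$ and $s<1$.

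The initial datum is deterministic:
$$u(0,y)=\phi_0(y/L)e^{i\zeta\cdot y},\qquad\phi_0\in\mathcal S(\mathbb R^d),\quad\|\phi_0\|_2=1,\quad \zeta\in\mathbb R^d .$$
The width $L\ge h$ is any positive power of $1/\epsilon$, and $\varkappa=\lim h/L\in\{0,1\}$. The choice in [G2] is $L=\epsilon^{s_c-s}$. Define
$$W_\epsilon(t,x,k)=(2\pi)^{-d}\int e^{ik\cdot q}u(t,Lx-\tfrac q2)\,\overline{u(t,Lx+\tfrac q2)}\,dq,\qquad \widehat W_\epsilon(t,\xi,q)=\iint e^{i(\xi\cdot x+q\cdot k)}W_\epsilon\,dx\,dk .$$

### 1.2 Previous results

The main theorem of Gomez [G2, Theorem 4.1] assumes $\beta\le1/2$ (hence $\theta<1$) and $1/(1+\theta)<s<1$. It states that $W_\epsilon$, averaged over a random direction $\zeta$, converges in probability, weakly in $L^2$, to a solution of $\partial_tW=-\sigma(-\Delta_k)^{\theta/2}W$. It gives no rate. The case $s=1$, $\gamma>0$ is treated in [G1], also for mixtures. To my knowledge these remain the best kinetic limits for this model.

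The law of the wave in this model was found by Bal, Komorowski and Ryzhik [BKR] and by Gu and Ryzhik [GR]. They work on the shorter time scale where a random phase first appears. For other long-range models, Gomez and Pinaud [GP] and Borcea, Garnier and Sølna [BGS] derived limiting stochastic Schrödinger equations, and [BGS] computes second moments. None of these long-range results gives a Gaussian limit for the wave.

Gaussian limits are known in short-range media. See [BKR] and Gu and Komorowski [GK] for the Fourier domain, and Bal and Nair [BN1, BN2] for physical space. The moment bounds of [BN2] are exponential in the expected number of collisions, which there is bounded or of order $(\log|\log\epsilon|)^2$. Here the collision rate $n_\epsilon(\mathbb R^d)$ is infinite.

### 1.3 New results

Let $n_0=\lim n_\epsilon$, and set
$$\Psi_0(q)=\int(1-\cos p\cdot q)\,n_0(dp),\qquad\delta_\epsilon=\int\min(1,|p|^2)\,|n_\epsilon-n_0|(dp).$$
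Then $\delta_\epsilon\to0$, and $\delta_\epsilon=O(\epsilon^c)$ if $a$ is Hölder continuous at $0$. For $s=1$ we have $n_0=n_\epsilon$. For $s<1$,
$$\Psi_0(q)=\sigma|q|^\theta,\qquad\sigma=\frac{2a(0)}{(2\pi)^d\nu}\int\frac{1-\cos p_1}{|p|^{d+\theta}}dp .$$
Let $W$ solve $\partial_tW+\varkappa k\cdot\nabla_xW=-\Psi_0(-i\nabla_k)W$ with $W(0)=|\phi_0(x)|^2\delta(k-\zeta)$. Explicitly,
$$\widehat W(t,\xi,q)=\exp\Big(i\zeta\cdot(q+\varkappa t\xi)-\int_0^t\Psi_0(q+\varkappa v\xi)dv\Big)\int e^{i\xi\cdot x}|\phi_0(x)|^2dx .$$

**Theorem 1 (kinetic limit for pure states).** Assume (H). For each $t_*>0$ there are $c,C>0$ such that, for all $\xi,q$,
$$\mathbb E\sup_{0\le t\le t_*}\big|\widehat W_\epsilon(t,\xi,q)-\widehat W(t,\xi,q)\big|\le C(\epsilon^c+\delta_\epsilon)(1+|\xi|+|q|)^2 .$$

This contains [G2, Theorem 4.1]. Indeed, $|\widehat W_\epsilon|\le1$, so one may average over $\zeta$ by dominated convergence. The uniform $L^2$ bound for mixtures then extends the convergence from Schwartz to $L^2$ test functions. The choice $L=h$, $s<1$ gives the fractional kinetic Fokker–Planck equation with transport.

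For the second theorem, let $Z_{t,x}(\cdot)$ be the centered complex Gaussian field with $\mathbb EZ_{t,x}(y)Z_{t,x}(y')=0$ and
$$\mathbb EZ_{t,x}(y+q)\overline{Z_{t,x}(y)}=\mathcal C_t(x,q):=(2\pi)^{-d}\int e^{-i\xi\cdot x}\widehat W(t,\xi,q)\,d\xi .$$
In the scaling of [G2], $\mathcal C_t(x,q)=|\phi_0(x)|^2e^{i\zeta\cdot q-\sigma t|q|^\theta}$.

**Theorem 2 (speckle transition).** Assume (H) and fix $t>0$.

(i) Let $s>2/(2+\theta)$, that is, $h\to\infty$. For all $y_1,\dots,y_J\in\mathbb R^d$, $w\in L^1(\mathbb R^d)$ and bounded continuous $F:\mathbb C^J\to\mathbb C$,
$$\int w(x)F\big((u(t,Lx+y_j))_j\big)dx\longrightarrow\int w(x)\,\mathbb EF\big((Z_{t,x}(y_j))_j\big)dx\quad\text{in probability.}$$

(ii) Let $s<2/(2+\theta)$, that is, $h\to0$. With $\Phi(t,y)=\int_0^tU(v,y)dv$,
$$\mathbb E\int\big|u(t,Lx)-e^{-i\Phi(t,Lx)}u(0,Lx)\big|^2dx\le Ch^{\theta/2}.$$

The threshold lies strictly inside the range $1/(1+\theta)<s<1$ of [G2]. Below it the intensity stays asymptotically equal to $|\phi_0|^2$. Above it the intensity is exponentially distributed.

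I do not identify the law of the field at $s=2/(2+\theta)$, although Theorem 1 holds there. The exponent $c$ is not optimized. Part (i) concerns empirical distributions and does not assert convergence of moments.

**Method.** The key estimate, Lemma 3, bounds time integrals of the potential in operator norm, along the full random dynamics, as if the potential were white in time. It combines the forward–backward martingale decomposition of Lyons and Zheng [LZ] (the "Itô trick" of [GJ]) with a noncommutative Khintchine argument. The latter was applied to static random potentials by Black, Drogin and Hernández [BDH]. Lemma 4(b) is a form of velocity averaging [GLPS]. As in [GK], Gaussianity comes from a martingale central limit theorem.

## 2. Preliminaries

**Conventions.** Sections 2–4 treat (1) with any even measure $0\le n\le n_\epsilon$ in place of $n_\epsilon$, and any $L$ between two fixed positive powers of $1/\epsilon$. Constants are uniform in $n$, in $L$ and in times in $[0,t_*]$. We take $\epsilon$ small, and $c>0$ may decrease from line to line.

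Write $\ell=\log(1/\epsilon)$, $\langle y\rangle=(1+|y|^2)^{1/2}$, $Y$ for position, $P=-i\nabla$ and $H_0=h|P|^2/2$. Unmarked norms are $L^2$ norms of functions or operator norms of operators. Inner products are antilinear in the first slot. Put
$$\|f\|_{(k)}=\|(1+|Y|^2+|P|^2)^{k/2}f\|.$$
Fix an even $\vartheta\in C_c^\infty$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $[-2,2]^d$.

We use three pieces of probabilistic notation.

- $X=O_2(r)$ means $\mathbb E\|X\|^2\le Cr^2$.
- $X$ is *tempered* if $\|X\|_{L^j(\Omega)}\le C_j\epsilon^{-C}$ for all $j<\infty$, with $C$ independent of $j$. A random function is tempered if each of its norms $\|\cdot\|_{(k)}$ is.
- $X\preceq X'$ means that, for every $M$, $X\le X'+\epsilon^M$ outside an event of probability $O(\epsilon^M)$. For nonnegative tempered variables this gives the corresponding moment bounds, up to $O(\epsilon^M)$.

**The noise.** Let $e_p(y)=\cos p\cdot y+\sin p\cdot y$. Against an even measure in $p$, the product $e_p(y)e_p(y')$ has the same integral as $\cos p\cdot(y-y')$. Also,
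$$|e_p(y+q)-e_p(y)|\le C\min(1,|p||q|),\qquad\int\min(1,r|p|)^2n(dp)\le Cr^\theta.\tag{2}$$
With $B$ a real white noise of intensity $dt\,n(dp)$, we realize $U$ as
$$U(t,y)=\int e_p(y)\,\omega_t(dp),\qquad\omega_t(dp)=\int_{-\infty}^tg(p)e^{-g(p)(t-v)}B(dv,dp).$$
A splitting $n=n'+n''$ into even measures gives $U=U'+U''$ with independent terms, on a larger probability space if necessary.

**Lemma 1.** Equation (1) has a unitary propagator $S(t,v)$, measurable with respect to the potential between times $v$ and $t$. For each $k$, $\sup_{t,v}\|S(t,v)\|_{(k)\to(k)}$ is tempered.

*Proof.* Apply the Sobolev embedding of $W^{1,j}$ on unit cubes, with $j$ large, and sum over the cubes. For $\delta>0$ and $j<\infty$ this gives
$$\Big\|\sup_y\langle y\rangle^{-\delta}|\nabla^kU(t,y)|\Big\|_{L^j(\Omega)}\le C_{j,k,\delta}\Big(\int\langle p\rangle^{2k+2}g\,dn\Big)^{1/2}.\tag{3}$$
The right side is at most polynomial in $1/\epsilon$, because $\theta<2\beta$.

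First replace $U$ by $\vartheta(y/R)U$, for which the Dyson series defines the solution $f_t$. Let $x_k(t)$ be the sum of $\|\mathsf Mf_t\|$ over monomials $\mathsf M$ of degree at most $k$ in the components of $P$ and $Y-htP$. These commute with $i\partial_t-H_0$. The commutator $[\mathsf M,U]$ is a sum of terms, each a power of $ht$ times a derivative of $U$ times a monomial of lower degree.

Use (3) with $\delta=1/2$ and the inequality $\|\langle Y\rangle^{1/2}f\|^2\le\|f\|\,\|\langle Y\rangle f\|$. We get $|\dot x_k|\le z(t)(x_kx_{k-1})^{1/2}$, with $z$ tempered and independent of $R\ge1$. Induction on $k$ gives the bounds uniformly in $R$. Duhamel's formula then shows that the solutions converge as $R\to\infty$. ∎

Put $\psi_t=L^{-d/2}u(t,\cdot)$. It is a tempered unit vector. Suppose that $U'$ is a component of $U$ with frequencies in $|p|\le K$, where $K\ge1$. By (3) and $\|\langle Y\rangle^\delta\psi\|\le\|\psi\|_{(1)}^\delta$, for every $\delta>0$ and uniformly in $q$,
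$$U'(t,\cdot+q)\psi_t=O_2(\epsilon^{-\delta}K^C\Lambda^{1/2}).\tag{4}$$

**Gaussian integration by parts.** For a functional $G$ of the potential, write its derivative in the direction $f(v)e_p(y)$ as $\int f(v)\,\delta_{v,p}G\,dv$. For example,
$$\delta_{v,p}\psi_t=-iS(t,v)e_p\psi_v\,1_{0<v<t}.$$
The Furutsu–Novikov formula for a component $U'$ reads
$$\mathbb E\big[U'(t,y)G\big]=\int n'(dp)\int\frac g2e^{-g|t-v|}e_p(y)\,\mathbb E\,\delta_{v,p}G\,dv.\tag{5}$$
Lemma 1 provides the integrability needed in its uses below.

**Lemma 2.** Let $\psi^K$ be the solution with the frequencies $|p|>K$ removed from $U$. Then $\mathbb E\|\psi_t-\psi_t^K\|^2\le CK^{-\theta}$.

*Proof.* The removed field $U'$ is independent of $\psi^K$. By (5),
$$\frac d{dt}\mathbb E\langle\psi^K_t,\psi_t\rangle=-i\,\mathbb E\langle\psi_t^K,U'\psi_t\rangle=-\int_{|p|>K}n(dp)\int_0^t\frac g2e^{-g(t-v)}\,\mathbb E\langle e_p\psi^K_t,S(t,v)e_p\psi_v\rangle dv .$$
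The modulus is at most $n(|p|>K)\le CK^{-\theta}$. Both vectors have norm one, so the claim follows. ∎

**Proof of Theorem 2(ii).** Take $K=h^{-1/2}$, and let $\Phi^K$ be the truncated phase. The variance of $\int_0^t\!\int f(p)\omega_v(dp)dv$ is at most $t\int f^2dn$. Hence
$$\mathbb E|\Phi-\Phi^K|^2\le CK^{-\theta},\qquad\mathbb E|\nabla\Phi^K|^4+\mathbb E|\Delta\Phi^K|^2\le CK^{4-\theta}.$$
By Duhamel's formula,
$$\|\psi^K_t-e^{-i\Phi^K(t)}\psi_0\|\le\frac h2\int_0^t\|\Delta(e^{-i\Phi^K(v)}\psi_0)\|dv=O_2(hK^{2-\theta/2}).$$
With Lemma 2, the total mean square error is at most $C(K^{-\theta}+h^2K^{4-\theta})=2Ch^{\theta/2}$. ∎

## 3. An operator-norm bound and two smoothing estimates

Let $S_1,S_2$ be propagators on a common space, $L^2(\mathbb R^d)$ or $L^2(\mathbb R^{2d})$. Each is one of $S$, $S\otimes S$, $S\otimes\bar S$, or the corresponding free propagator. Let $F_p(v)$ be deterministic bounded operators. Suppose that the form $F(v)=\int F_p(v)\omega_v(dp)$ satisfies
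$$|\langle f',F(v)f\rangle|\le z(v)\big(\|f'\|\,\|f\|_{(1)}+\|f'\|_{(1)}\|f\|\big),\qquad z(v)\text{ tempered}.\tag{6}$$
In every application, $F$ is $\partial_jU$, or a product or commutator of a potential with a uniformly bounded operator. Then (6) follows from (3).

**Lemma 3.** Let $\mathsf v^2=\int_{t_0}^{t_1}\int\|F_p(v)\|^2n(dp)dv<\infty$. Let $f'_v=S_1(v,t_0)f'$ and $f_v=S_2(v,t_0)f$, where $f',f$ are tempered and may depend on the whole potential. Then
$$\Big|\int_{t_0}^{t_1}\langle f'_v,F(v)f_v\rangle dv\Big|\preceq\ell\,\mathsf v\,\|f'\|\,\|f\| .$$

*Proof.* Fix $M$. Let $\Pi$ be the spectral projection of $1+|Y|^2+|P|^2$ on $[0,R^2]$, so that $\|(1-\Pi)f\|_{(1)}\le R^{-1}\|f\|_{(2)}$. Take $R$ to be a large power of $1/\epsilon$. By (6) and Lemma 1, replacing $F$ by $\Pi F\Pi$ costs at most $\epsilon^M$, outside an event of probability $O(\epsilon^M)$. The rank $r$ of $\Pi$ is at most $\epsilon^{-C}$. It remains to bound the operator norm of
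$$\mathcal I=\int_{t_0}^{t_1}S_1(v,t_0)^*\Pi F(v)\Pi S_2(v,t_0)\,dv .$$

The process $\omega$ solves $g^{-1}d\omega=-\omega\,dt+dB$. It is reversible, so its time reversal solves the same equation with a white noise $\hat B$ for the backward filtration $\sigma(\omega_{v'}:v'\ge v)$. Adding the two equations gives
$$2\omega\,dt=dB+d\hat B .$$

The maps $v\mapsto S_i(v,t_0)^*\Pi$ are absolutely continuous, because the range of $\Pi$ is a finite-dimensional space of Schwartz functions. Their integrals against the matrix-valued processes $\int\Pi F_p\Pi\,dB$ and $\int\Pi F_p\Pi\,d\hat B$ are therefore Stieltjes integrals, and coincide with Itô integrals. Using $S_i(v,t_0)=S_i(t_1,v)^*S_i(t_1,t_0)$, we obtain
$$2\mathcal I=\mathcal M+S_1(t_1,t_0)^*\hat{\mathcal M}\,S_2(t_1,t_0),$$
where
$$\mathcal M=\iint S_1(v,t_0)^*\Pi F_p\Pi S_2(v,t_0)\,B(dv,dp),\qquad\hat{\mathcal M}=\iint S_1(t_1,v)\Pi F_p\Pi S_2(t_1,v)^*\,\hat B(dv,dp).$$
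These are terminal values of a forward and a backward martingale.

Replace $\mathcal M$ by its self-adjoint dilation $\left(\begin{smallmatrix}0&\mathcal M\\ \mathcal M^*&0\end{smallmatrix}\right)$. Its integrands have norm at most $\|F_p\|$ and rank at most $2r$. Itô's formula and Hölder's inequality for Schatten norms give
$$\frac d{dv}\mathbb E\operatorname{Tr}\mathcal M^{2N}\le N(2N-1)(2r)^{1/N}\big(\mathbb E\operatorname{Tr}\mathcal M^{2N}\big)^{1-1/N}\int\|F_p(v)\|^2n(dp).$$
Hence $(\mathbb E\|\mathcal M\|^{2N})^{1/N}\le2N(2r)^{1/N}\mathsf v^2$. Choose $N=\lceil\ell\rceil$. Markov's inequality gives $\mathbb P(\|\mathcal M\|>\ell\mathsf v)\le(C/\ell)^{\ell}=O(\epsilon^M)$. The same bound holds for $\hat{\mathcal M}$, and the unitary factors around it do not change its norm. ∎

**First consequences.** Suppose that $n$ is supported in $|p|\le K$, with $K\ge1$. Pair the identity
$$P_j\psi_t=S(t,0)P_j\psi_0-\int_0^tS(t,v)(\partial_jU)\psi_v\,dv$$
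with $P_j\psi_t$ and apply Lemma 3. This gives
$$P\psi_t=O_2(\ell K).\tag{7}$$
A function $b(y)$ commutes with $U$, so
$$\|S(t,v)b\psi_v-b\psi_t\|\le\int_v^t\|[H_0,b]\psi_r\|dr\le h\int_v^t\big(\|\nabla b\cdot P\psi_r\|+\|(\Delta b)\psi_r\|\big)dr.\tag{8}$$

Next, for general $n$, put
$$T(\xi,q)=e^{i(\xi\cdot Y+q\cdot P)},\qquad\chi_t(\xi,q)=\langle\psi_t,T(\xi,q)\psi_t\rangle .$$
Then $\widehat W_\epsilon(t,\xi,q)=\chi_t(\xi/L,q)$. With $q_v=q+h(t-v)\xi$, we have
$$\frac d{dv}\chi_v(\xi,q_v)=i\langle\psi_v,[U,T(\xi,q_v)]\psi_v\rangle .$$
Since $T(\xi,q)e_p=e_p(\cdot+q)T(\xi,q)$, Lemma 3 and (2) give, uniformly in $\xi,q$,
$$|\chi_t(\xi,q)-\chi_{t_0}(\xi,q_{t_0})|\preceq C\ell\Big(\int_{t_0}^t|q_v|^\theta dv\Big)^{1/2}.\tag{9}$$

**Smoothing.** For $G\in L^2(\mathbb R^{2d})$, let $q$ denote the difference of its two arguments, and put
$$\widehat G(\xi,q)=\int e^{i\xi\cdot y}G(y+\tfrac q2,y-\tfrac q2)dy,\qquad\text{so that}\quad\|G\|^2=(2\pi)^{-d}\|\widehat G\|^2 .$$
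We also regard $G$ as an integral operator. For such kernels, $\|G\|$ always means the $L^2$ (Hilbert–Schmidt) norm. Functions of $(\xi,q)$ act on $G$ by multiplying $\widehat G$. Let $\mathbf 1_A$ be the indicator of $\{h|\xi|\le A,\ |q|\le A\}$.

**Lemma 4.** Let $h,A\ge1$, and let $G_v$ be tempered.

(a) If $G_v$ evolves by $S\otimes S$, then
$$\int_0^{t_*}\|\langle q\rangle^{-d}G_v\|^2dv\preceq C\ell h^{-1/12}\|G_0\|^2 .$$

(b) If $G_v$ evolves by $S\otimes\bar S$, then
$$\int_0^{t_*}\|\langle q\rangle^{-d}(1-\mathbf 1_A)G_v\|^2dv\preceq C\ell A^{-1/4}\|G_0\|^2 .$$

*Proof.* The potential is $\mathcal U=U(y)\pm U(y')$, with modes $\mathcal E_p=e_p(y)\pm e_p(y')$. Let $E$ be a bounded observable and $E(v)$ its free Heisenberg evolution. Define
$$m=\int_0^\tau(1-v/\tau)E(v)dv,\qquad\bar E=\frac1\tau\int_0^\tau E(v)dv .$$
Then
$$\frac d{dv}\langle G_v,mG_v\rangle=\langle G_v,(\bar E-E)G_v\rangle+i\langle G_v,[\mathcal U,m]G_v\rangle .$$
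Lemma 3, with $F_p=[\mathcal E_p,m]$, gives
$$\int_0^{t_*}\langle G_v,EG_v\rangle dv\preceq\big(t_*\|\bar E\|+2\|m\|+\ell\mathsf v\big)\|G_0\|^2.\tag{10}$$

(a) Take $E=\langle q\rangle^{-2d}$ and $\tau=h^{-3/4}$. Then $E(v)=\langle q+hv(P_y-P_{y'})\rangle^{-2d}$. Conjugation by $e^{ip\cdot y}$ or $e^{ip\cdot y'}$ shifts its argument by $\pm hvp$. Thus $\|[\mathcal E_p,m]\|\le C\tau\min(1,h\tau|p|)$, and $\|m\|+\mathsf v\le Ch^{-1/2}$.

In the variable $q$, use the Strichartz inequality $\int\|e^{it\Delta}f\|_r^rdt\le C\|f\|_2^r$, where $r=2+4/d\le6$. With Hölder's inequality it gives $\|\bar E\|\le C(h\tau)^{-2/r}\le Ch^{-1/12}$. Now apply (10).

(b) Take $E=1_{h|\xi|>A}1_{|q|\le A^{1/4}}$. Then $E(v)$ is the multiplier $E(\xi,q-hv\xi)$. The free flow preserves $\xi$, so we may use a $\xi$-dependent time $\tau=A^{1/2}/(h|\xi|)$.

The line $q-hv\xi$ spends time at most $2A^{1/4}/(h|\xi|)$ in the ball of radius $A^{1/4}$. Hence $\|m\|\le2A^{-3/4}$ and $\|\bar E\|\le2A^{-1/4}$. The multiplier $m$ is supported in $|q|\le2A^{1/2}$, where $|\mathcal E_p|\le C\min(1,A^{1/2}|p|)$. By (2), $\mathsf v\le CA^{-3/4}A^{\theta/4}\le CA^{-1/4}$.

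Finally, $\langle q\rangle^{-2d}(1-\mathbf 1_A)\le E+A^{-1/2}$, so (10) proves the claim. ∎

## 4. The kinetic limit

Define the concentration functional
$$\mathcal N(f)=\iint\langle y-y'\rangle^{-2d}|f(y)|^2|f(y')|^2dy\,dy' .$$
Let $\mu_R$ be the centered Gaussian measure with covariance $R^{-2}I$. Expanding the square and using Cauchy–Schwarz gives
$$\int|\chi_t(\xi+p,q)|^2\mu_R(dp)\le\iint e^{-|y-y'|^2/2R^2}|\psi_t(y)|^2|\psi_t(y')|^2dy\,dy',\tag{11}$$
with equality when $\xi=q=0$. For the initial datum,
$$\chi_0(\xi/L,q)=e^{i\zeta\cdot q}\int e^{i\xi\cdot x}\phi_0(x+\tfrac q{2L})\overline{\phi_0(x-\tfrac q{2L})}\,dx,\qquad|\chi_0(\xi/L,q)|\le C\langle\xi\rangle^{-d-1}.\tag{12}$$

**Lemma 5.** $\int_0^{t_*}\mathbb E\mathcal N(\psi_t)dt\le C\epsilon^c$.

*Proof.* If $h\ge L^{1/2}$, apply Lemma 4(a) to $\psi\otimes\psi$. Otherwise take $R=L^{3/4}$. By the equality case of (11), followed by (9) and (12),
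$$\mathbb E\mathcal N(\psi_t)\le R^{-2d}+C\int\mathbb E|\chi_t(p,0)|^2\mu_R(dp)\le C\big(R^{-2d}+(R/L)^d+\ell^2(h/R)^\theta+\epsilon\big).\qquad∎$$

Let $\Psi(q)=\int(1-\cos p\cdot q)n(dp)$, and put
$$\chi^{\rm kin}_t(\xi,q)=\exp\Big(-\int_0^t\Psi(q+hv\xi)dv\Big)\chi_0(\xi,q+ht\xi).$$

**Proposition 6.** With $Q=1+|q|+h|\xi|$, we have $\mathbb E|\chi_t(\xi,q)-\chi_t^{\rm kin}(\xi,q)|^2\le C\epsilon^cQ^2$.

*Proof.* Let $K=\epsilon^{-\kappa}$, with $\kappa>0$ to be chosen small. By Lemma 2 we may assume that $n$ is supported in $|p|\le K$, at a cost $CK^{-\theta}$. Let $n'$, $U'$, $\Psi'$ correspond to the frequencies $K^{-1}\le|p|\le K$. Put
$$A_v=e^{-\int_v^t\Psi'(q_r)dr}\,T(\xi,q_v),\qquad j_p(v)=i\langle\psi_v,[e_p,A_v]\psi_v\rangle,$$
$$J(v)=\int_0^v\Big(i\langle\psi_r,[U'(r),A_r]\psi_r\rangle+\Psi'(q_r)\langle\psi_r,A_r\psi_r\rangle\Big)dr .$$
Differentiating $\langle\psi_v,A_v\psi_v\rangle$ gives
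$$\chi_t(\xi,q)-\langle\psi_0,A_0\psi_0\rangle=J(t)+i\int_0^t\langle\psi_v,[U-U',A_v]\psi_v\rangle dv .$$
By Lemma 3, the last integral is $O_2(\ell QK^{\theta/2-1})$. Since $0\le(\Psi-\Psi')(q_v)\le CQ^2K^{\theta-2}$, we also have
$$|\langle\psi_0,A_0\psi_0\rangle-\chi^{\rm kin}_t(\xi,q)|^2\le CQ^2K^{\theta-2}.$$

It remains to bound $J$. By (5),
$$\mathbb E\,\bar J\dot J(v)=\Psi'(q_v)\,\mathbb E\,\bar J\langle\psi_v,A_v\psi_v\rangle+\int n'(dp)\int_0^v\frac g2e^{-g(v-r)}\,\mathbb E\big[\bar J(v)\,\delta_{r,p}j_p(v)+\overline{\delta_{r,p}J(v)}\,j_p(v)\big]dr.\tag{13}$$
Let $D=\epsilon^{-\delta}K^C(h+\Lambda^{1/2})$, with $\delta>0$ small. By (7) and (8), $\delta_{r,p}\psi_v=-ie_p\psi_v+O_2((v-r)D)$. Therefore
$$\delta_{r,p}j_p(v)=-\langle\psi_v,[e_p,[e_p,A_v]]\psi_v\rangle+O_2((v-r)D).$$
In $\delta_{r,p}J(v)$, the derivative falls either on the explicit $U'$ or on $\psi$ at times in $(r,v)$. By (4) and $\|\delta_{r,p}\psi\|\le\sqrt2$,
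$$\delta_{r,p}J(v)=j_p(r)+O_2((v-r)D).$$

The double commutator equals $(e_p(y)-e_p(y+q_v))^2A_v$. Against an even measure it integrates like $2(1-\cos p\cdot q_v)A_v$. Its contribution therefore cancels the first term of (13), up to $C\,\mathbb E|J|\int e^{-gv}dn'$.

For the term containing $j_p(r)$, Schur's test gives
$$2\operatorname{Re}\iint_{0<r<v<t}\frac g2e^{-g(v-r)}\overline{j_p(r)}j_p(v)\,dr\,dv\le\int_0^t|j_p(v)|^2dv .$$
Moreover $|j_p|\le C$, $n'(\mathbb R^d)\le CK^\theta$, and $1/g\le K^{2\beta}/\Lambda$ on the support of $n'$. Put $x=\sup_{v\le t}\mathbb E|J(v)|^2$. Integrating (13) gives
$$x\le\int_0^t\!\!\int\mathbb E|j_p(v)|^2n'(dp)dv+C\epsilon^{-\delta}K^C\big(h/\Lambda+\Lambda^{-1/2}\big)(1+\sqrt x).$$

Finally, $|j_p(v)|\le C\sum_\pm|\chi_v(\xi\pm p,q_v)|$ and $n'\le CK^{2d+\theta}\mu_{1/K}$. By (11) and Lemma 5, the first term is at most $CK^{2d+\theta}\epsilon^c$, with $c$ independent of $\kappa$. By (H), choosing $\kappa$ and $\delta$ small gives $x\le C\epsilon^c$. ∎

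**Proof of Theorem 1.** Take $n=n_\epsilon$ and $Q=1+|\xi|+|q|$, and recall that $h\le L$. We have $|\Psi-\Psi_0|(q)\le C\delta_\epsilon\langle q\rangle^2$ and $|h/L-\varkappa|\le\epsilon^c$. The function $\sqrt{\Psi_0}$ is subadditive and at most $C|q|^{\theta/2}$. With (12), these facts give
$$|\chi_t^{\rm kin}(\xi/L,q)-\widehat W(t,\xi,q)|\le C(\epsilon^c+\delta_\epsilon)Q^2 .$$
Sum the bound of Proposition 6 over a time grid of mesh $\tau=\epsilon^{c/2}$. This proves the theorem with the supremum restricted to the grid.

Between grid points, $\widehat W$ varies by at most $C\tau Q^2$. For $0\le t-t'\le\tau$, put $q'=h(t-t')\xi/L$. The Weyl relations give
$$|\chi_{t'}(\xi/L,q+q')-\chi_{t'}(\xi/L,q)|\le|\xi||q'|+\big(2|1-\chi_{t'}(0,q')|\big)^{1/2}.$$
Apply (9) on $[t',t]$, and apply it again on $[0,t']$ to $\chi_{t'}(0,q')$. Since $|1-\chi_0(0,q')|\le C|q'|$, we obtain
$$|\chi_t(\xi/L,q)-\chi_{t'}(\xi/L,q)|\preceq C\ell\tau^{\theta/4}Q^2 .$$
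By a union bound, this holds simultaneously on a grid of mesh $\epsilon^M$, for any fixed $M$. The remaining increments are negligible for large $M$, because $\int_0^{t_*}\|\partial_t\psi_t\|^2dt$ is tempered. ∎

## 5. Gaussian speckle: proof of Theorem 2(i)

Since $\int|u(t,Lx)|^2dx=1$, the empirical distributions are tight. It therefore suffices to treat $w\in C_c$ and
$$F(u_1,\dots,u_J)=\exp\Big(i\operatorname{Re}\sum_j\bar z_ju_j\Big),\qquad z\in\mathbb C^J.\tag{14}$$
By Lemma 2 we may take $n=n_\epsilon1_{|p|\le\ell}$. Then $\Psi\to\Psi_0$ locally uniformly.

In Steps 1–4 we assume that $L=h$ or $L=h\ell^3$. Step 5 treats wider beams. The plan is to make one frequency band white in time and to condition on the rest of the potential. The wave is then a stochastic integral, whose bracket we identify.

### Step 1. Making one band white

Let $n_1$ be a smooth even probability density supported in $1\le|p|\le2$. Put
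$$\lambda=\ell^5,\qquad\eta=c_1\lambda^{-1/\theta},\qquad n'(dp)=\lambda\eta^{-d}n_1(p/\eta)dp .$$
For $c_1$ small, $n'\le n$. Write $U=U'+U''$, let $B'$ be the noise driving $U'$, and let $S''$ be the propagator for $U''$. We use the filtration generated by the past of $B'$ and all of $U''$.

Let $R$ be a large power of $1/\epsilon$, and define
$$\Theta=\vartheta(P/\ell^3),\qquad\tilde e_p=\Theta\,1_{|Y|\le R}\,e_p\,\Theta .$$
We claim that, uniformly for $p\in\operatorname{supp}n'$,
$$(\tilde e_p-e_p)\psi_v=O_2(\epsilon^c),\qquad(\tilde e_p-e_p)e_p\psi_v=O_2(\epsilon^c).\tag{15}$$
The position cutoff is harmless because $\psi$ is tempered. Since $e_p$ shifts momentum by at most $2\eta$, it suffices to show that $\mathbb E\|1_{|P|>\ell^3/2}\psi_v\|^2\le C\epsilon^c$.

Bound this indicator by $1-\vartheta(C'P/\ell^3)$, with $C'$ large, and expand in the operators $T(0,q)$. Proposition 6 lets us replace $\chi_v(0,q)$ by $e^{-v\Psi(q)}\chi_0(0,q)$, with error $O(\epsilon^c)$. This is the characteristic function of $k_0+k_1$, where $\mathbb E|k_0-\zeta|^2\le CL^{-2}$ and $k_1$ is symmetric and infinitely divisible with Lévy measure $vn$. For every unit vector $e$,
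$$\mathbb E\exp(e\cdot k_1/\ell)=\exp\Big(v\int(\cosh(e\cdot p/\ell)-1)\,n(dp)\Big)\le C .$$
Markov's inequality now proves (15).

Let $\varphi$ be the mild solution of the Itô equation
$$d\varphi=\big(-i(H_0+U'')-\tfrac\lambda2\big)\varphi\,dt-i\int\tilde e_p\varphi\,B'(dt,dp),\qquad\varphi_0=\psi_0.\tag{16}$$
After conjugation by $S''$, this is a linear equation with bounded coefficients. The $\tilde e_p$ are self-adjoint and $\int\tilde e_p^2\,dn'\le\lambda$. So the norm of any solution is nonincreasing, and $\|\varphi_t\|\le1$. We claim that
$$\varphi_t-\psi_t=O_2(\epsilon^c).\tag{17}$$

For any solution $\tilde\varphi$ of (16) and $b\in\{1,e_p,e_p^2\}$, Itô's formula gives
$$\frac d{dr}\mathbb E\langle\tilde\varphi_r,b\psi_r\rangle=\mathbb E\big\langle\tilde\varphi_r,\big(-\tfrac\lambda2b+i[H_0,b]-ibU'\big)\psi_r\big\rangle.\tag{18}$$
Let $\varphi^{v,p}$ be the solution starting from $\tilde e_p\varphi_v$ at time $v$. The Malliavin derivative of $\varphi_t$ with respect to $B'(dv,dp)$ is $-i\varphi_t^{v,p}1_{0<v<t}$. Gaussian integration by parts gives
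$$\mathbb E\langle\varphi_t,U'\psi_t\rangle=i\int n'(dp)\int_0^tge^{-g(t-v)}\,\mathbb E\Big[\langle\varphi_t^{v,p},e_p\psi_t\rangle-\tfrac12\langle e_p\varphi_t,S(t,v)e_p\psi_v\rangle\Big]dv .$$
Each of the two inner products has expectation
$$\mathbb E\langle\varphi_t,e_p^2\psi_t\rangle+O\big(\epsilon^c+(t-v)\epsilon^{-\delta}(h+\Lambda^{1/2})\big).$$
For the second, this follows from (7) and (8). For the first, apply (18) on $[v,t]$ to the pairs $(\varphi^{v,p},e_p)$ and $(\varphi,e_p^2)$. Their values at time $v$ differ by $O(\epsilon^c)$ by (15), and (4) and (7) bound their derivatives.

We have $\int e_p^2\,dn'=\lambda$, and $g\ge\Lambda\ell^{-C}$ on the support of $n'$. By (H), it follows that
$$\mathbb E\langle\varphi_t,U'\psi_t\rangle=\tfrac{i\lambda}2\,\mathbb E\langle\varphi_t,\psi_t\rangle+O\Big(\epsilon^c+\int e^{-gt}dn'\Big).$$
Insert this in (18) with $b=1$. The main terms cancel, so $\mathbb E\langle\varphi_t,\psi_t\rangle=1+O(\epsilon^c)$. Since $\|\varphi_t\|\le1=\|\psi_t\|$, this proves (17).

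### Step 2. A fourth-moment bound

Write $\mathcal S=S''\otimes\overline{S''}$ and define
$$X_v=\frac1\lambda\int\tilde e_p\varphi_v\otimes\overline{\tilde e_p\varphi_v}\;n'(dp),\qquad\Gamma_t=\int_0^t\lambda e^{-\lambda(t-v)}\mathcal S(t,v)X_v\,dv .$$
Define $\tilde X_v$ and $\tilde\Gamma_t$ by the same formulas without complex conjugation. All four kernels are tempered, because of the cutoffs in $\tilde e_p$. The operator $X_v$ is positive with trace at most one, so $\|X_v\|\le1$ and $|\widehat X_v|\le1$.

By (16), $\langle f,\varphi_t\rangle=e^{-\lambda t/2}\langle f,S''(t,0)\psi_0\rangle+\mathcal M(f)$, where
$$\mathcal M(f)=-i\int_0^t\!\!\int e^{-\lambda(t-v)/2}\langle f,S''(t,v)\tilde e_p\varphi_v\rangle\,B'(dv,dp).$$
For fixed $t$, this is the terminal value of a continuous martingale, with terminal brackets
$$[\mathcal M(f),\overline{\mathcal M(f')}]=\langle f,\Gamma_tf'\rangle,\qquad[\mathcal M(f),\mathcal M(f')]=-\langle f,\tilde\Gamma_t\bar f'\rangle.\tag{19}$$
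Write $f_y=f(\cdot-y)$. Young's inequality gives, for every kernel $G$,
$$\int|\langle f_y,Gf'_y\rangle|^2dy\le\|f\|_2^2\|f'\|_1^2\|G\|^2,\qquad\iint|\langle f_y,Gf'_{y'}\rangle|^2dy\,dy'\le\|f\|_1^2\|f'\|_1^2\|G\|^2.\tag{20}$$

Let $N(t)=\mathbb E\mathcal N(\Theta\varphi_t)$. We have $\mathcal N(f)\le C\|f\|_4^4$. Apply the Burkholder–Davis–Gundy inequality to $\mathcal M(f_y)$, with $f$ the convolution kernel of $\Theta$, and then use (20). This gives
$$N(t)\le C\ell^{3d}\big(e^{-2\lambda t}+\mathbb E\|\Gamma_t\|^2\big).\tag{21}$$

We now bound $\Gamma_t$ in terms of $\mathcal N$. Each of $X_v$ and $\tilde X_v$ is $\Theta\otimes\Theta$ applied to a function of modulus at most
$$|\hat n_1(\eta(y-y'))|\,|\Theta\varphi_v(y)|\,|\Theta\varphi_v(y')|,$$
where $\hat n_1$ is the characteristic function of $n_1$. The operator $\Theta\otimes\Theta$ is uniformly bounded on $L^2$ with weight $\langle q\rangle^{2d}$. Hence
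$$\|\langle q\rangle^dX_v\|^2+\|\langle q\rangle^d\tilde X_v\|^2\le C\eta^{-4d}\mathcal N(\Theta\varphi_v).$$

Put $I_t=\int_0^t\lambda e^{-\lambda(t-v)}\mathcal N(\Theta\varphi_v)dv$. For tempered $G$, apply Cauchy–Schwarz and Lemma 4(b), for the potential $U''$, to $G_v=\mathcal S(t,v)^*G$. This gives
$$\Big|\int_0^t\lambda e^{-\lambda(t-v)}\langle G,\mathcal S(t,v)(1-\mathbf 1_A)X_v\rangle dv\Big|^2\preceq\ell^{C_1}A^{-1/4}I_t\,\|G\|^2,\tag{22}$$
with $C_1$ independent of $A$. Also $\|\mathbf 1_AX_v\|^2\le CA^{2d}h^{-d}$, because $|\widehat X_v|\le1$.

Take $G=\Gamma_t$ in (22), and treat $\tilde\Gamma_t$ in the same way using Lemma 4(a). We obtain
$$\|\Gamma_t\|^2\preceq CA^{2d}h^{-d}+2\ell^{C_1}A^{-1/4}I_t,\qquad\|\tilde\Gamma_t\|^2\preceq\ell^{C_1}h^{-1/12}I_t.\tag{23}$$

Choose $A$ to be a large power of $\ell$. Then (21) and (23) give
$$N(t)\le\ell^{C}(e^{-2\lambda t}+h^{-d})+\frac14\int_0^t\lambda e^{-\lambda(t-v)}N(v)dv .$$
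The function $2\ell^C(e^{-\lambda t/2}+h^{-d})$ is a supersolution, so it bounds $N(t)$. Recall that $\lambda=\ell^5$ and $L\le h\ell^3$. For fixed $t>0$ we conclude that
$$\mathbb EI_t\le\ell^{C_2}L^{-d},\qquad L^d\,\mathbb E\|\tilde\Gamma_t\|^2\to0.\tag{24}$$

### Step 3. Identification of $\Gamma_t$

For $\Xi\in L^2(\mathbb R^{2d})$, define $\rho_\Xi$ by $\widehat{\rho_\Xi}(\xi,q)=\Xi(L\xi,q)$. Then $L^d\|\rho_\Xi\|^2=(2\pi)^{-d}\|\Xi\|^2$. We claim that
$$L^d\,\mathbb E\|\Gamma_t-\rho_{\widehat W(t)}\|^2\to0.\tag{25}$$

Since $n\ge c|p|^{-d-\theta}dp$ near zero, $\Psi(q)\ge c|q|^\theta-C$. By homogeneity and compactness, $\int_0^{t/2}|q+r\xi|^\theta dr\ge c|q|^\theta$ for all $\xi$. With (12), this gives
$$|\chi_v^{\rm kin}(\xi/L,q)|\le C\langle\xi\rangle^{-d-1}e^{-c|q|^\theta},\qquad t/2\le v\le t.\tag{26}$$
The limit $\widehat W(t)$ obeys the same bound.

Fix $\Xi\in C_c^\infty$. Choose a new $A$, again a power of $\ell$, so that $\ell^{C_1+C_2}A^{-1/4}\to0$. Up to the negligible term $e^{-\lambda t}\rho_\Xi$, the tempered kernel $G=\Gamma_t-\rho_\Xi$ equals
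$$\int_0^t\lambda e^{-\lambda(t-v)}\Big\{\mathcal S(t,v)(1-\mathbf 1_A)X_v+\mathcal S(t,v)(\mathbf 1_AX_v-\rho_\Xi)+(\mathcal S(t,v)\rho_\Xi-\rho_\Xi)\Big\}dv .$$
We bound $\|G\|$ by pairing this identity with $G$. By (22) and (24), the first term contributes $o(L^{-d})$ to $\mathbb E\|G\|^2$. In the other two terms we may restrict to $t-v\le\ell^{-3}$, with error $O(e^{-\ell^2})$.

For the second term, (15), (17) and Proposition 6 give, on the support of $\mathbf 1_A$,
$$\widehat X_v(\xi,q)=\hat n_1(\eta q)\,\chi_v^{\rm kin}(\xi,q)+O_2(\epsilon^c).$$
That support has volume at most $\ell^CL^{-d}$, so the error contributes $o(L^{-d})$. By (26) and dominated convergence,
$$L^d\,\mathbb E\|\mathbf 1_AX_v-\rho_\Xi\|^2\to(2\pi)^{-d}\|\widehat W(t)-\Xi\|^2,$$
uniformly for $0\le t-v\le\ell^{-3}$.

For the third term, let $\mathcal S_0$ be the free flow. The transform of $\mathcal S_0(r)\rho_\Xi$ is $\Xi(L\xi,q+hr\xi)$. Since $h\le L$, for $r\le\ell^{-3}$ this kernel is supported in $|q|\le C_\Xi$ and is within $o(L^{-d/2})$ of $\rho_\Xi$. By Duhamel's formula,
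$$\mathcal S(t,v)\rho_\Xi-\mathcal S_0(t-v)\rho_\Xi=-i\int_v^t\mathcal S(t,r)\big(U''(r,y)-U''(r,y')\big)1_{|q|\le C_\Xi}\,\mathcal S_0(r-v)\rho_\Xi\,dr .$$
Pair this with its left side and apply Lemma 3. Here $\mathsf v^2\le C\ell^{-3}$ by (2), so the left side has norm $\preceq C\ell^{-1/2}\|\rho_\Xi\|$.

Thus $\limsup L^d\,\mathbb E\|G\|^2\le C\|\widehat W(t)-\Xi\|^2$, with $C$ independent of $\Xi$. Letting $\Xi\to\widehat W(t)$ in $L^2$ proves (25).

### Step 4. The central limit theorem

Fix $f\in C_c^\infty$, and set
$$\mathcal M_x=L^{d/2}\mathcal M(f_{Lx}),\qquad \Sigma_f(x)=\iint\overline{f(y)}f(y')\,\mathcal C_t(x,y-y')\,dy\,dy' .$$
The kernel of $\rho_{\widehat W(t)}$ is $L^{-d}\mathcal C_t(\frac{y+y'}{2L},y-y')$, and $\mathcal C_t$ is bounded and continuous. By (19), (20), (24) and (25),
$$[\mathcal M_x,\overline{\mathcal M_x}]\to \Sigma_f(x),\qquad[\mathcal M_x,\mathcal M_x]\to0,\qquad[\mathcal M_x,\overline{\mathcal M_{x'}}]\to0,\qquad[\mathcal M_x,\mathcal M_{x'}]\to0 .$$
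These limits hold in mean square after integration over compact sets of $x$, or of $(x,x')$. For the last two, the second inequality of (20) bounds the integrated square by $C(\|\Gamma_t\|^2+\|\tilde\Gamma_t\|^2)$.

Every sequence $\epsilon\to0$ has a subsequence along which these limits hold in probability for almost every $(x,x')$. We use the martingale central limit theorem in the following form: if continuous real martingales start at zero and their terminal brackets converge in probability to a constant $\Sigma$, then their terminal values converge in law to the centered Gaussian of variance $\Sigma$.

Applied to $\operatorname{Re}\mathcal M_x$ and $\operatorname{Re}(\mathcal M_x-\mathcal M_{x'})$, it gives
$$\mathbb Ee^{i\operatorname{Re}\mathcal M_x}\to e^{-\Sigma_f(x)/4},\qquad\mathbb Ee^{i\operatorname{Re}(\mathcal M_x-\mathcal M_{x'})}\to e^{-(\Sigma_f(x)+\Sigma_f(x'))/4}.$$
Consequently, for every $w\in L^1$,
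$$\int w\,e^{i\operatorname{Re}\mathcal M_x}dx\to\int w\,e^{-\Sigma_f/4}dx\quad\text{in }L^2(\Omega).$$
By (17) and Young's inequality, we may replace $\mathcal M_x$ by $\langle f_{Lx},u(t)\rangle$.

Now let $f$ be a mollification of $\sum_jz_j\delta_{y_j}$. By Proposition 6,
$$\mathbb E\|\psi_t(\cdot+q)-\psi_t\|^2\to2\operatorname{Re}\big(1-\widehat W(t,0,q)\big),$$
and the limit tends to zero with $q$. The mollification can therefore be removed. This proves (i) for $L=h$ and for $L=h\ell^3$.

### Step 5. Wider beams

It remains to treat the case where $L/h$ is a positive power of $1/\epsilon$. Put $L'=h\ell^3$. For $m\in\mathbb Z^d$, let $\vartheta_m(y)=\vartheta(y/L'-m)$ and $x_m=L'm/L$. Let $u^m$ be the solution with initial datum $\vartheta_me^{i\zeta\cdot y}$.

The supports of the $\vartheta_m$ have bounded overlap. By (8), Minkowski's inequality, (7) with $K=\ell$, and the smoothness of $\phi_0$,
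$$L^{-d/2}\Big(\sum_m\|\vartheta_mu(t)-\phi_0(x_m)u^m(t)\|^2\Big)^{1/2}=O_2\Big(\frac{h\ell^2}{L'}+\frac{L'}L\Big).$$
The right side tends to zero. For $F$ as in (14), the integral in Theorem 2(i) therefore equals, up to $o(1)$ in $L^1(\Omega)$,
$$\sum_m\Big(\frac{L'}L\Big)^dw(x_m)\int_{[0,1]^d}F\Big(\big(\phi_0(x_m)\,u^m(t,L'(m+x)+y_j)\big)_j\Big)dx.\tag{27}$$

By stationarity, $u^m(t,L'm+\cdot)$ has the law of $e^{i\zeta\cdot L'm}u^0(t,\cdot)$. After normalization, Step 4 applies to $u^0$, with envelope $\vartheta$, width $L'$ and $\varkappa=0$. The convergence there is uniform for $z$ in bounded sets, because the integrals are uniformly Lipschitz in $z$.

Hence the $m$-th integral in (27) differs from $\mathbb EF((Z_{t,x_m}(y_j))_j)$ by $o(1)$ in $L^1(\Omega)$, uniformly in $m$. The resulting Riemann sum converges to the stated limit. This completes the proof of Theorem 2. ∎

## References

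[BKR] G. Bal, T. Komorowski, L. Ryzhik, *Asymptotics of the solutions of the random Schrödinger equation*, Arch. Ration. Mech. Anal. 200 (2011).

[BN1] G. Bal, A. Nair, *Complex Gaussianity of long-distance random wave processes*, arXiv:2402.17107.

[BN2] G. Bal, A. Nair, *Long distance propagation of wave beams in paraxial regime*, arXiv:2409.09514.

[BDH] A. Black, R. Drogin, F. Hernández, *Tail bounds for the Dyson series of random Schrödinger equations*, arXiv:2502.02566.

[BGS] L. Borcea, J. Garnier, K. Sølna, *Paraxial wave propagation in random media with long-range correlations*, arXiv:2205.04451.

[GLPS] F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988).

[G1] C. Gomez, *Radiative transport limit for the random Schrödinger equation with long-range correlations*, J. Math. Pures Appl. 98 (2012), 295–327.

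[G2] C. Gomez, *Wave decoherence for the random Schrödinger equation with long-range correlations*, arXiv:1112.1663.

[GP] C. Gomez, O. Pinaud, *Fractional white-noise limit and paraxial approximation for waves in random media*, arXiv:1508.06142.

[GK] Y. Gu, T. Komorowski, *Gaussian fluctuations from random Schrödinger equation*, arXiv:2005.14591.

[GR] Y. Gu, L. Ryzhik, *The random Schrödinger equation: slowly decorrelating time-dependent potentials*, arXiv:1508.01550.

[GJ] M. Gubinelli, M. Jara, *Regularization by noise and stochastic Burgers equations*, Stoch. PDE Anal. Comput. 1 (2013).

[LZ] T. Lyons, W. Zheng, *A crossing estimate for the canonical process on a Dirichlet space and a tightness result*, Astérisque 157–158 (1988).
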